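\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
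\newcommand{\ag}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{f}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\Vg}{\mathfrak{V}}

\begin{document}

\title[Faithful representations of solvable Banach-Lie algebras]{Faithful representations of solvable Banach-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all Banach-Lie algebras in a variety of Lie algebras have faithful bounded representations if and only if the variety is nilpotent. The obstruction is a metabelian algebra. It can be chosen quasinilpotent, or such that analytic functions do not separate the points of its simply connected group. For algebras built from nilpotent factors by topologically split extensions, we prove that Ado's theorem holds with two factors and fails with three.
\end{abstract}

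\maketitle

\section{Introduction}

This paper determines how far Ado's theorem extends from nilpotent to solvable Banach-Lie algebras. A Banach-Lie algebra is called \emph{linear} if it has a faithful continuous representation by bounded operators on a Banach space. The problem of deciding which algebras are linear is discussed in \cite[Sect.~VIII]{Ne06} and in the recent monograph \cite{GN26}.

The background consists of the following facts:
\begin{itemize}
\item Finite-dimensional Lie algebras are linear \cite{Ad35}. So are free Banach-Lie algebras \cite{Pe93}.
\item Some Banach-Lie algebras belong to no Lie group \cite{vEK64}, and these are not linear. Their path algebras do belong to Lie groups and are not linear either \cite{vES73}.
\item Every solvable Banach-Lie algebra belongs to a Lie group \cite{Sw65}. Hence those two constructions give no solvable examples.
\item Every nilpotent Banach-Lie algebra is linear, by a theorem of I.~Belti\c t\u a and D.~Belti\c t\u a \cite{BB15} which answered a question of Neeb.
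\end{itemize}

Our first result is a converse of the last fact. A system of identities forces linearity only if it forces nilpotency (Corollary~\ref{varieties}). This rests on Theorem~\ref{metabelian}, which provides a metabelian Banach-Lie algebra with a nonzero element annihilated by all representations. The same construction gives a simply connected metabelian group whose points are not separated even by real analytic functions.

That example exploits an uncomplemented ideal. Extensions in infinite-dimensional Lie theory are usually required to be topologically split, meaning that the ideal has a closed linear complement, and we also settle the question in this setting. Theorem~\ref{positive} shows that every topologically split extension of a nilpotent Banach-Lie algebra by a nilpotent one is linear. This class contains all nilpotent Banach-Lie algebras and all finite-dimensional solvable ones. Theorem~\ref{threestep} shows that a third factor cannot be allowed, even if all three factors are abelian and the space is reflexive. In this last example a central one-parameter subgroup is more than exponentially distorted. Its construction takes up most of the paper, and combines Ramsey's theorem with H\"ormander's estimates for~$\bar\partial$.

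Several ingredients are borrowed. Lemma~\ref{AG} is due to Aron and Globevnik \cite{AG89}. The link between representations and holomorphic functions of exponential type was developed in finite dimensions in \cite{Ak09,Ar19}. The use of Ramsey's theorem follows the method of Brunel and Sucheston \cite{BS74}. Semidirect products of a nilpotent group with a function space containing a magnetic potential appear in \cite{BB09}, and gluing algebras along their centers goes back to \cite{vEK64}.

Finally, recall that $\gg$ is \emph{quasinilpotent} if every operator $\ad x$, $x\in\gg$, has spectrum $\{0\}$. Wojty\'nski asked whether all such algebras are linear \cite[Question~2]{Wo98}, and \cite{BB15} treated the nilpotent case. Theorems \ref{metabelian} and \ref{threestep} show that the answer is negative already among solvable algebras.

\section{Main results}

\begin{notation}
The following conventions hold throughout.
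\begin{itemize}
\item Lie algebras are complex unless stated otherwise. A \emph{representation} is a continuous homomorphism into the bounded operators on a Banach space.
\item A real Banach-Lie algebra is linear exactly when its complexification is. A complex algebra embeds in the complexification of its underlying real algebra, so complex counterexamples are also real ones.
\item For a connected Banach-Lie group $G$ with a given norm on its Lie algebra, put
$$\ell_G(g)=\inf\{\Vert x_1\Vert+\dots+\Vert x_m\Vert\mid g=\exp x_1\cdots\exp x_m\}.$$
This is at most $\int\Vert g(t)^{-1}g'(t)\Vert\,\de t$ for any piecewise smooth path from the identity to $g$. If $G$ is simply connected and $\rho$ is a representation of its Lie algebra, then
\begin{equation}\label{growth}
\Vert\ee^{\rho(x)}\Vert\le\ee^{\Vert\rho\Vert\,\ell_G(\exp x)}.
\end{equation}
\item The simply connected group of a nilpotent algebra $\qg$ is $(\qg,\ast)$, where $\ast$ is the Baker-Campbell-Hausdorff product. The simply connected group of a solvable Banach-Lie algebra exists by \cite{Sw65}; see also \cite[Th.~VI.1.21]{Ne06}.\qed
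\end{itemize}
\end{notation}

We begin with the metabelian examples. The first lemma is from \cite{AG89}.

\begin{lemma}\label{AG}
Let $P$ be a continuous homogeneous polynomial of degree $k\ge1$ from $c_0(L)$ into a Banach space, and let $\Vert P\Vert$ be the supremum of its norm on the unit ball. Then $\Vert\sum_{j\in F}P(e_j)\Vert\le\Vert P\Vert$ for every finite $F\subseteq L$. If $P$ is scalar, then $\sum_{j\in L}\vert P(e_j)\vert\le\Vert P\Vert$.
\end{lemma}

\begin{proof}
If the $\ep_j$ are independent, uniformly distributed $k$-th roots of unity, the mean of $P(\sum_{j\in F}\ep_je_j)$ is $\sum_{j\in F}P(e_j)$. For the second assertion, first multiply the $e_j$ by suitable scalars of modulus one.
\end{proof}

\begin{notation}\label{cube}
Let $\Gamma$ be an infinite set and $J=\Gamma^3$. A \emph{line of direction} $i\in\{0,1,2\}$ is a subset of $J$ obtained by letting the $i$-th coordinate vary and fixing the other two. For each $j\in J$ we choose a finite-dimensional normed space $M_j$, an operator $A_j$ on $M_j$, a vector $m_j\in M_j$ and a functional $\xi_j\in M_j^*$, in one of two ways:
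\begin{itemize}
\item[(a)] $\Gamma=\NN$. For $N=j_0+j_1+j_2$, the space $M_j$ has the basis $e_0,\dots,e_N$ and the $\ell^1$-norm. We put $A_je_0=0$, $A_je_r=4\pi\ie e_{r-1}$ for $r\ge1$, and $m_j=\sum_r2^{-r}e_r$. The functional $\xi_j$ is the coefficient of $e_0$.
\item[(b)] $\Gamma$ has cardinality $\aleph_2$, and $M_j=\CC$, $A_j=2\pi\ie$, $m_j=1$, $\xi_j=\mathrm{id}$.
\end{itemize}
In both cases $\Vert A_j\Vert\le4\pi$, $\Vert m_j\Vert\le2$ and $\Vert\xi_j\Vert=\xi_j(m_j)=1$. Form the algebraic direct sum of Lie algebras
$$\gg_0=\CC z\oplus\bigoplus_{j\in J}(\CC u_j\ltimes M_j),$$
where $M_j$ is abelian and $u_j$ acts on it by $A_j$. Put $(t_0,t_1,t_2)=(0,1,\sqrt2)$ and
$$w^i_j=u_j+t_i(m_j-z).$$
A \emph{line sum} of direction $i$ is a finite sum $\sum_{j\in L}\ep_jw^i_j$, where $\vert\ep_j\vert\le1$ and $L$ is a line of direction $i$. Let $\Vert\cdot\Vert$ be the Minkowski functional of the absolutely convex hull of $z$, the unit balls of the spaces $M_j$, and all line sums. Let $\gg$ be the Hausdorff completion of $(\gg_0,\Vert\cdot\Vert)$.\qed
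\end{notation}

\begin{lemma}\label{norm}
The space $\gg$ is a metabelian Banach-Lie algebra and $\Vert z\Vert=1$.
\end{lemma}

\begin{proof}
Two line sums of the same direction commute. Lines of distinct directions $i,i'$ have at most one common point $j$. The bracket of two corresponding line sums is therefore either $0$ or $\ep_j\ep'_j(t_{i'}-t_i)A_jm_j$. The bracket of a line sum with $m\in M_j$ is either $0$ or $\ep_jA_jm$. Hence $\Vert[x,y]\Vert\le12\pi\Vert x\Vert\Vert y\Vert$, and the metabelian bracket of $\gg_0$ extends to $\gg$.

Define a functional $\xi$ by $\xi(z)=1$, $\xi(u_j)=0$ and $\xi\vert_{M_j}=\xi_j$. It vanishes on every $w^i_j$, so $\vert\xi(x)\vert\le\Vert x\Vert$. Thus $\Vert z\Vert=1$.
\end{proof}

\begin{theorem}\label{metabelian}
The metabelian Banach-Lie algebras $\gg$ of Notation~\ref{cube} are not linear. More precisely:
\begin{enumerate}
\item In case {\rm(a)}, $\gg$ is separable and quasinilpotent, and $\rho(z)=0$ for every representation $\rho$ of $\gg$.
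\item In case {\rm(b)}, every real analytic function $F$ on the simply connected group $G$ of $\gg$ satisfies $F(g\exp tz)=F(g)$ for all $g\in G$ and $t\in\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\phi(x)=(1-\ee^{-x})/x$. For $m\in M_j$ we have $\exp(u_j+m)=\exp(u_j)\exp(\phi(A_j)m)$. Thus, in the simply connected group of $\gg$,
\begin{equation}\label{period}
\exp(t_iz)\exp(w^i_j)=\exp(u_j)\exp(t_i\phi(A_j)m_j).
\end{equation}
Note that $\phi(2\pi\ie)=0$.

(1) Separability is clear. For $x\in\gg_0$ the operator $\ad x$ is nilpotent and of finite rank. The spectrum is continuous on the compact operators, so $\gg$ is quasinilpotent.

Since $\Vert(A_j-2\pi\ie)m_j\Vert=2\pi2^{-N}$, we have $\phi(A_j)m_j\to0$ as $j\to\infty$. So \eqref{period} gives
\begin{equation}\label{period2}
\ee^{t_i\rho(z)}\ee^{\rho(w^i_j)}-\ee^{\rho(w^0_j)}\to0\quad\text{as }j\to\infty.
\end{equation}
Apply Lemma~\ref{AG} to the polynomials $\rho(\sum\ep_jw^i_j)^k$. For each finite subset $F$ of a line of direction $i$ we get
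$$\Bigl\Vert\sum_{j\in F}(\ee^{\rho(w^i_j)}-\one)\Bigr\Vert\le\ee^{\Vert\rho\Vert}.$$
Let $i\in\{1,2\}$ and take an $n\times n$ square in $J$ with sides of directions $0$ and $i$. Summing along lines of either direction, we see that the averages of $\ee^{\rho(w^i_j)}$ and of $\ee^{\rho(w^0_j)}$ over this square both lie within $\ee^{\Vert\rho\Vert}/n$ of $\one$. Letting $n\to\infty$ and using \eqref{period2}, we obtain $\ee^{t_i\rho(z)}=\one$. As $\ZZ+\sqrt2\,\ZZ$ is dense in $\RR$, this forces $\rho(z)=0$.

(2) Now the right side of \eqref{period} is $\exp u_j$. Fix $g\in G$ and a line $L$ of direction $i$, and consider the analytic function
$$\Phi(\ep)=F\Bigl(g\exp(t_iz)\exp\sum_{j\in L}\ep_jw^i_j\Bigr)$$
on the real space $c_0(L,\RR)$. Apply Lemma~\ref{AG} to the complexifications of its homogeneous Taylor polynomials at $0$ of positive degree. Outside a countable set of indices $j$, all of them vanish at $e_j$, and then $\Phi$ is constant on $\RR e_j$. Therefore
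$$F(g\exp u_j)=F(g\exp t_iz)$$
with at most countably many exceptions $j$ on each line of direction $i$.

In a plane with directions $0$ and $i\ne0$, choose $\aleph_1$ lines of direction $0$. Together they have at most $\aleph_1$ exceptional points, so some line of direction $i$ in that plane avoids all these points. It meets the chosen lines in $\aleph_1$ points, and one of those is exceptional for neither direction. Hence $F(g\exp t_iz)=F(g)$ for all $g$ and $i$, and the assertion follows by density. Matrix coefficients of representations are analytic, so again every representation annihilates $z$.
\end{proof}

\begin{corollary}\label{varieties}
Let $\Vg$ be a variety of Lie algebras over $\RR$ or $\CC$. Every Banach-Lie algebra in $\Vg$ is linear if and only if $\Vg$ is nilpotent.
\end{corollary}

\begin{proof}
Sufficiency is proved in \cite{BB15}. For necessity, let $\ag$ be the algebra with basis $u,m$ and $[u,m]=m$. The algebra of case (b) satisfies every multilinear identity of $\ag$, so $\ag\notin\Vg$. Thus some multilinear identity of $\Vg$, say of degree $n$, fails on basis elements of $\ag$. If $n=1$ the variety is trivial. Otherwise exactly one of these basis elements is $m$. Substituting $y$ for the corresponding variable and $x$ for the others, we obtain a nonzero multiple of $(\ad x)^{n-1}y$. By Zel'manov's theorem \cite{Ze88}, a Lie algebra of characteristic zero satisfying the identity $(\ad x)^{n-1}y=0$ is nilpotent. Apply this to the free algebra of countable rank in $\Vg$.
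\end{proof}

We turn to topologically split extensions. The positive result needs two estimates.

\begin{lemma}\label{nilp}
If $\qg$ is a nilpotent Banach-Lie algebra of class $c$ and $Q=(\qg,\ast)$, there is a constant $C$ such that
$$\Vert u\Vert\le C(1+\ell_Q(u))^c,\qquad \ell_Q(\tau u)\le C\ell_Q(u)\qquad(u\in\qg,\ 0\le\tau\le1).$$
\end{lemma}

\begin{proof}
Let $u=x_1\ast\dots\ast x_m$ and $L=\sum\Vert x_i\Vert$, and write $(\lambda x_1)\ast\dots\ast(\lambda x_m)=\sum_{j=1}^c\lambda^ju_j$. Dynkin's formula gives $\Vert u_j\Vert\le C_jL^j$ with $C_j$ independent of $m$. This proves the first estimate.

Let $\fg$ be the free nilpotent Lie algebra of class $c$ on $U_1,\dots,U_c$, and put $Z=\{\pm\sum_j\lambda^jU_j\mid\vert\lambda\vert\le1\}$. By the Vandermonde determinant, the sums of $c$ elements of $Z$ contain an open subset of $\fg/[\fg,\fg]$. So $Z$ generates the abelianization of the nilpotent group $(\fg,\ast)$, and hence the group itself. By Baire's theorem, some power $Z^k$ contains the compact segment $[0,1]\sum_jU_j$. Here $k$ depends only on $c$. Substituting $u_j$ for $U_j$ gives $\ell_Q(\tau u)\le kL$.
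\end{proof}

\begin{lemma}\label{duhamel}
Let $A$ be a bounded operator on a Banach space $V$, with a closed invariant subspace $V'$. Suppose that for $0\le t\le1$ the operators induced by $\ee^{tA}$ on $V/V'$ and on $V'$ have norms at most $M$ and $M'$, where $M,M'\ge1$. Then $\Vert\ee^{tA}\Vert\le6MM'(1+\Vert A\Vert)^2$ for $0\le t\le1$.
\end{lemma}

\begin{proof}
By the Bartle-Graves theorem, the quotient map $v\mapsto\bar v$ has a continuous right inverse $S$ with $\Vert S\bar v\Vert\le2\Vert\bar v\Vert$. The curve $p(t)=v+\int_0^tS(\bar A\ee^{\tau\bar A}\bar v)\,\de\tau$ lifts $\ee^{t\bar A}\bar v$, so $p'-Ap$ takes values in $V'$. The estimate follows from
$\ee^{tA}v=p(t)-\int_0^t\ee^{(t-\tau)A}(p'-Ap)(\tau)\,\de\tau$.
\end{proof}

\begin{theorem}\label{positive}
Let $\gg$ be a real or complex Banach-Lie algebra with a closed complemented ideal $\n$ such that $\n$ and $\gg/\n$ are nilpotent. Then $\gg$ has a representation which is an isomorphism onto a closed Lie algebra of operators.
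\end{theorem}

\begin{proof}
We may assume that $\gg$ is complex. Let $G$ be its simply connected group, put $\qg=\gg/\n$, and let $u\colon G\to Q=(\qg,\ast)$ be the quotient homomorphism. Its kernel $N$ is a Lie subgroup with Lie algebra $\n$. If $s\colon\qg\to\gg$ is a bounded linear section, then $(h,u)\mapsto h\exp(su)$ maps $N\times Q$ biholomorphically onto $G$. So $N$ is connected and simply connected, and
$$g=\exp(y(g))\exp(su(g))$$
with a holomorphic map $y\colon G\to\n$. We claim that
\begin{equation}\label{exptype}
\Vert y(g)\Vert+\Vert su(g)\Vert\le\ee^{C(1+\ell_G(g))}.
\end{equation}
In proving this, $C$ denotes various constants independent of $g$.

Let $g(t)$, $0\le t\le L$, be a piecewise smooth path starting at the identity, such that $x=g^{-1}g'$ has norm at most $1$. Write $u=u(g(t))$. By Lemma~\ref{nilp}, $\Vert u\Vert$ and $\Vert u'\Vert$ are bounded by a polynomial in $L$, and $\ell_Q(\tau u)\le CL$ for $0\le\tau\le1$.

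Filter $\gg$ by $\n$ and the closures of the terms of the lower central series of $\n$. Each factor of this finite filtration is a representation of $\qg$. By \eqref{growth}, the operator $\ee^{\tau\ad su}$ has norm at most $\ee^{CL}$ on each factor. Repeated use of Lemma~\ref{duhamel} gives $\Vert\ee^{\tau\ad su}\Vert\le\ee^{C(1+L)}$ on $\gg$. The path $h=g\exp(-su)$ in $N$ satisfies
$$h^{-1}h'=\ee^{\ad su}x-\int_0^1\ee^{\tau\ad su}su'\,\de\tau.$$
Hence $\ell_N(h(L))\le\ee^{C(1+L)}$, and Lemma~\ref{nilp} for $N$ yields \eqref{exptype}.

With $C$ as in \eqref{exptype}, let $\Fc$ be the Banach space of holomorphic functions $f$ on $G$ with $\Vert f\Vert=\sup\vert f\vert\ee^{-C\ell_G}<\infty$. Let $\gg$ act by left-invariant vector fields. Cauchy's estimate for $t\mapsto f(g\exp tx)$ shows that this defines a representation $\rho$ on $\Fc$ with $\Vert\rho(x)\Vert\le\ee^C\Vert x\Vert$. For $\xi\in\gg^*$, the function $f_\xi=\xi\circ(y+su)$ has norm at most $\ee^C\Vert\xi\Vert$, and $\rho(x)f_\xi$ takes the value $\xi(x)$ at the identity. Therefore $\Vert\rho(x)\Vert\ge\ee^{-C}\Vert x\Vert$.
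\end{proof}

The rest of the paper shows that Theorem~\ref{positive} fails with three factors. We will use a metabelian nilpotent group in which
$$\exp X_1\cdots\exp X_d=\exp(X_1+\dots+X_d).$$
This relation is a loop of length $2d$, a staircase followed by a diagonal. After averaging the coordinates over suitable blocks, any path of length $O(d)$ looks like a succession of staircases of various heights $\lambda$, each counted with an integer multiplicity (Lemmas \ref{ramsey1} and \ref{ramsey2}). The relation identifies the heights $0$ and $1$. Because the multiplicities are integers, the sum $\sum\pm\lambda^2$ is still determined modulo $\ZZ$ (Lemma~\ref{tests}). This gives a winding number which prevents the loop from being filled nearby (Lemma~\ref{hull}), and from it we get a closed $2$-form of moderate growth with a very large flux through the loop (Lemma~\ref{pieces}).

Since that form has to be holomorphic, integrality must be expressed by plurisubharmonic inequalities. We do this first.

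\begin{notation}\label{divisors}
A \emph{divisor} is a finite formal sum $\nu=\sum_j\ep_j\delta_{\lambda_j}$ with $\ep_j=\pm1$ and $\lambda_j\in\CC$. We put
$$\Vert\nu\Vert=\sum_j\vert\lambda_j\vert,\qquad p_k(\nu)=\sum_j\ep_j\lambda_j^k\quad(k\ge2).$$
\begin{itemize}
\item A complex sequence $p=(p_k)_{k\ge2}$ is also regarded as the linear functional on $\lambda^2\CC[\lambda]$ with $p(\lambda^k)=p_k$.
\item $\Xc$ is the space of pairs $(p,p')$ of such sequences, modulo adding one and the same constant to all terms of both. It has the coordinates
$$y_k=p_k-p_2,\quad y'_k=p'_k-p'_2\quad(k\ge3),\qquad w=p_2-p'_2,$$
and the product topology. A polynomial on $\Xc$ involves finitely many coordinates. Two divisors define the point $\langle\nu,\nu'\rangle=(p(\nu),p(\nu'))$ of $\Xc$.
\item A \emph{test} is a function $\Psi=c\log\vert H\vert$, where $c>0$ and $H\colon\Xc\to\CC^r$ is a polynomial map with Euclidean norm $\vert H\vert\ge1$, such that
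$$\Psi\langle\nu,\nu'\rangle\le1+\Vert\nu\Vert+\Vert\nu'\Vert\quad\text{for all divisors }\nu,\nu'.$$
\item For $C\ge1$, $\Kc_C$ is the set of points of $\Xc$ at which all tests are at most $C$.
\end{itemize}
For each coordinate $\zeta$, a small multiple of $\log(1+\vert\zeta\vert^2)$ is a test. Hence $\Kc_C$ is compact. It is invariant under the interchange of $p$ and $p'$.\qed
\end{notation}

The next proof uses Szeg\H{o}'s classical device of writing a least squares error as a quotient of Gram determinants.

\begin{lemma}\label{szego}
Let $f(\tau)$ be a formal power series whose coefficients are polynomials on $\Xc$, and let $c>0$. Suppose that at every point $\langle\nu,\nu'\rangle$ we have $f=a/b$, with polynomials $a,b$ such that $b(0)=1$ and
$$\vert a(\tau)\vert^2+\vert b(\tau)\vert^2\le\ee^{c(1+\Vert\nu\Vert+\Vert\nu'\Vert)}\quad\text{for }\vert\tau\vert\le4.$$
Then at every point of $\Kc_C$ we have $f=a/b$, with $a,b$ in the Hardy space $H^2$ of the disc $\vert\tau\vert<4$, $b(0)=1$ and $\Vert a\Vert^2+\Vert b\Vert^2\le\ee^{cC}$.
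\end{lemma}

\begin{proof}
Rescale so that the disc is the unit disc. Give $\CC[\tau]/(\tau^r)$ the orthonormal basis $1,\dots,\tau^{r-1}$, and let $M_r$ be multiplication by $f$ on this space. Put $\Delta_0=1$ and $\Delta_r=\det(\one+M_r^*M_r)$. Thus $\Delta_r$ is the Gram determinant of $1,\dots,\tau^{r-1}$ for the Hermitian form $\Vert b\Vert^2+\Vert M_rb\Vert^2$. The Gram determinant of $\tau,\dots,\tau^{r-1}$ is $\Delta_{r-1}$, so
$$\mu_r:=\Delta_r/\Delta_{r-1}=\min\{\Vert b\Vert^2+\Vert M_rb\Vert^2\mid b(0)=1\}.$$
This is nondecreasing in $r$.

The number $\Delta_r$ is the sum of the squared moduli of all minors of $M_r$, including the empty one. Hence the hypothesis shows that $(cr)^{-1}\log\Delta_r$ is a test. At a point of $\Kc_C$ we therefore have $\mu_1\cdots\mu_r\le\ee^{cCr}$ for all $r$, and by monotonicity $\mu_r\le\ee^{cC}$ for all $r$. Take a weak limit point in $H^2\oplus H^2$ of the minimizing pairs $(M_rb,b)$.
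\end{proof}

\begin{lemma}\label{tests}
For every $C\ge1$ there are an integer $D\ge3$, a continuous function $\Theta(y)=\Theta(y_3,\dots,y_D)$ on $\CC^{D-2}$, and finitely many tests involving only $w$ and the $y_k,y'_k$ with $k\le D$, which have the following property. Wherever these tests are at most $C$,
\begin{equation}\label{phase}
\Theta(y)\Theta(y')\ne0\quad\text{and}\quad\bigl\vert\arg\bigl(\ee^{2\pi\ie w}\Theta(y)/\Theta(y')\bigr)\bigr\vert<\pi/8.
\end{equation}
\end{lemma}

\begin{proof}
Let $(p,p')$ represent a point of $\Kc_C$.

\emph{Step 1: meromorphic continuation.} Consider $G(\tau)=\sum_{k\ge2}(p_{k+1}-p_k)\tau^{k-2}$. For $p=p(\nu)$ this equals $\sum_j\ep_j\lambda_j^2(\lambda_j-1)/(1-\lambda_j\tau)$. So Lemma~\ref{szego} applies to $G$, with the denominator $\prod_j(1-\lambda_j\tau)$. It follows that
$$S_p(\zeta):=\sum_{k\ge2}p_k\zeta^{-k-1}=\frac{p_2+\zeta^{-1}G(\zeta^{-1})}{\zeta^2(\zeta-1)}$$
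is holomorphic at $\infty$ and meromorphic for $\vert\zeta\vert>1/4$. The same holds for $S_{p'}$. For $h\in\lambda^2\CC[\lambda]$ we have $p(h)=\frac1{2\pi\ie}\oint hS_p\,\de\zeta$ over a large circle.

\emph{Step 2: integrality.} We show that
\begin{equation}\label{residues}
\Res_{\zeta_0}S_p\in\ZZ\quad(\vert\zeta_0\vert>1/2,\ \zeta_0\ne1),\qquad\Res_1S_p-\Res_1S_{p'}\in\ZZ.
\end{equation}
If $h,h'\in\lambda^2\CC[\lambda]$ are two polynomials with $h(1)=h'(1)$, then the coefficients of
$$f(\tau)=\exp\Bigl(-\sum_{k\ge1}\bigl(p(h^k)-p'(h'^k)\bigr)\frac{\tau^k}k\Bigr)$$
are polynomials on $\Xc$. At $\langle\nu,\nu'\rangle$ this series is $\prod_j(1-h(\lambda_j)\tau)^{\ep_j}\prod_j(1-h'(\lambda'_j)\tau)^{-\ep'_j}$. Since $1+4\vert h(\lambda)\vert\le\ee^{c\vert\lambda\vert}$ for some $c$, and likewise for $h'$, Lemma~\ref{szego} applies. Thus, at our point of $\Kc_C$, the series $f$ is meromorphic for $\vert\tau\vert<4$.

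Fix $\zeta_0$ with $\vert\zeta_0\vert>1/2$, and $r\in(1/4,1/2)$ such that $S_p$ and $S_{p'}$ have no poles of modulus $r$. Let $Z$ be the finite set consisting of $1$ and their poles of modulus greater than $r$, and let $m\ge1$ bound the orders of these poles. Choose $h\in\lambda^2\CC[\lambda]$ such that $h-1$ vanishes to order at least $m$ at $\zeta_0$, $h$ vanishes to order at least $m$ on $Z\setminus\{\zeta_0\}$, and $\vert h\vert\le1/2$ for $\vert\lambda\vert\le r$. One can take $h=\lambda^Nh_N$ with $N$ large, where $h_N$ is a Hermite interpolation polynomial. Indeed, $h_N$ has bounded degree and coefficients $O(N^m\vert\zeta_0\vert^{-N})$.

Put $h'=0$ if $\zeta_0\ne1$, and $h'=h$ if $\zeta_0=1$. The residue theorem gives $p(h^k)-p'(h'^k)=s+O(2^{-k})$, where $s$ is the corresponding number in \eqref{residues}. So $f$ is $(1-\tau)^s$ times a holomorphic function without zeros in $\vert\tau\vert<2$. As $f$ is meromorphic, $s\in\ZZ$.

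\emph{Step 3: a continuous phase.} Let $\Yc$ be the projection of $\Kc_C$ onto the coordinates $y$, which is also its projection onto the coordinates $y'$. For $y\in\Yc$ take $p_2=0$ and $p_k=y_k$, and put $\theta(y)=\exp(2\pi\ie\Res_1S_p)$. Adding a constant to all terms of $p$ adds that constant to $\Res_1S_p$. So \eqref{residues} gives
$$\ee^{2\pi\ie w}\theta(y)=\theta(y')\quad\text{on }\Kc_C.$$

To see that $\theta$ is continuous, let $y^{(l)}\to y$ in $\Yc$ and write $G^{(l)}=a_l/b_l$ as in Lemma~\ref{szego}. Every subsequence has a further subsequence along which $a_l\to a$ and $b_l\to b$ locally uniformly. Then $b(0)=1$ and $G=a/b$. Take a circle of radius less than $1/2$ about $\zeta=1$ on which $b(\zeta^{-1})\ne0$. By the first part of \eqref{residues}, integration over this circle gives
$$\theta(y^{(l)})=\exp\oint S_{p^{(l)}}\,\de\zeta\longrightarrow\exp\oint S_p\,\de\zeta=\theta(y).$$

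\emph{Step 4: compactness.} By the Stone-Weierstrass theorem, $\theta$ is a uniform limit on $\Yc$ of polynomials in the $y_k$ and $\bar y_k$. If $\Theta$ is a close enough approximation, the open set defined by \eqref{phase} contains $\Kc_C$. Suppose that for every finite family of tests there is a point outside this open set at which those tests are at most $C$. These points form a net along which each coordinate is eventually bounded. A cluster point lies in $\Kc_C$ and violates \eqref{phase}, a contradiction. So some finite family suffices, and we take $D$ large enough to cover all coordinates that occur.
\end{proof}

We now relate divisors to paths.

\begin{notation}\label{paths}
A \emph{path} is a piecewise linear map $x\colon[0,1]\to\CC^d$ with $x(0)=0$. Its length for the $\ell^1$-norm is $\len x=\sum_j\len x_j$. Random paths are defined on finite probability spaces.
\begin{itemize}
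\item A \emph{staircase of height} $\lambda$ adds $\lambda$ to the first coordinate, then to the second, and so on up to the last. The loop $\gamma_d$ in $\CC^d$ is the staircase of height $1$ starting at $0$, followed by the segment from $(1,\dots,1)$ back to $0$. Its length is $2d$.
\item Given $D\ge3$, put $n=2D+4$. On $\CC^n$ define $u_r=x_{4+r}-x_{4+D+r}$ for $1\le r\le D$, and
\begin{align*}
\sigma&=(x_1-x_3)\,\de(x_2-x_4),\\
\eta_k&=u_1\cdots u_{k-1}\,\de u_k-\Bigl(\prod_{r<k}(u_r+1)-\prod_{r<k}u_r\Bigr)\sigma\qquad(3\le k\le D).
\end{align*}
We write $\Omega=(\sigma,\eta_3,\dots,\eta_D)$. For a divisor $\nu$, with $p=p(\nu)$, we write
$$\Omega(\nu)=(p_2,\,p_3-p_2,\dots,p_D-p_2).$$
\item A \emph{block sequence} $B$ consists of nonempty subsets $B_1<\dots<B_n$ of $\{1,\dots,d\}$, where $<$ compares all elements. The map $P_B\colon\CC^d\to\CC^n$ takes the averages of the coordinates over these blocks.
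\end{itemize}
The forms $\Omega$ are \emph{multiaffine}: no variable occurs twice in a monomial, counting the one under the differential. Also, integration by parts shows that $x\mapsto\int_x\Omega$ is Lipschitz for the uniform norm on any set of paths of bounded length.\qed
\end{notation}

\begin{lemma}\label{stairs}
The integral of $\Omega$ over a staircase of height $\lambda$ starting at a point $(a,\dots,a)$ is $\Omega(\delta_\lambda)$. Its integral over any translate of $\gamma_n$ is $(1,0,\dots,0)$. It vanishes along segments parallel to $(1,\dots,1)$.
\end{lemma}

\begin{proof}
The last assertion holds because only differences of coordinates occur in $\Omega$. Consider a staircase of height $\lambda$ starting at a point where $u_r=c_r$. During its first four steps the $u_r$ are constant and $(x_1-x_3,x_2-x_4)$ goes around a square, so that $\int\sigma=\lambda^2$. Afterwards $u_1,\dots,u_D$ are raised by $\lambda$ in this order, and then lowered in the same order. Hence
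$$\int\eta_k=\lambda\Bigl(\prod_{r<k}(c_r+\lambda)-\prod_{r<k}c_r\Bigr)-\lambda^2\Bigl(\prod_{r<k}(c_r+1)-\prod_{r<k}c_r\Bigr).$$
This is $\lambda^k-\lambda^2$ if all $c_r=0$, and it is $0$ if $\lambda=1$.
\end{proof}

In the next two lemmas $D$ and $n$ are fixed.

\begin{lemma}\label{ramsey1}
For $L,\ep>0$ there is $m\ge n$ with the following property. If $x_1,\dots,x_m$ are paths in $\CC$ of length at most $\Lambda\le L$, then there are $I=(j_1<\dots<j_n)$ and a divisor $\nu$ with $\Vert\nu\Vert\le\Lambda$ such that $x_I=(x_{j_1},\dots,x_{j_n})$ satisfies $\vert\int_{x_I}\Omega-\Omega(\nu)\vert\le\ep$.
\end{lemma}

\begin{proof}
Take a large integer $s$ and divide each path into $s$ arcs of equal length. The vectors of their $s$ increments lie in a bounded subset of $\CC^s$. By discarding paths we may assume that all these vectors lie within $1/s$, in the $\ell^1$-norm, of one of them, say $(h_1,\dots,h_s)$. Note that $\sum\vert h_r\vert\le\Lambda$.

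Replace $x_j$ by a path which makes the increments $h_1,\dots,h_s$ in very short time intervals near the division times, and is constant otherwise. We choose all these intervals, for all $j$, pairwise disjoint, and denote their midpoints by $t_{j,1}<\dots<t_{j,s}$. Each path has changed by $O((L+1)/s)$ in the uniform norm. So for large $s$, depending only on $L$ and $\ep$, the integrals have changed by at most $\ep$.

If $m$ is large, Ramsey's theorem leaves us with at least $\max(n,s)$ paths, renumbered $1,2,\dots$, such that for $i<j$ the relative order of the $2s$ times $t_{i,r},t_{j,r'}$ does not depend on $(i,j)$. Then for each stage $r$ the sequence $j\mapsto t_{j,r}$ is increasing or decreasing. Call the stages $r$ and $r+1$ \emph{linked} if $t_{i,r+1}<t_{j,r}$ for some $i\ne j$. If this occurs with $i<j$, then it holds for all $i<j$, and both stages are increasing. If it occurs with $i>j$, both are decreasing.

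Group the stages into maximal runs of consecutively linked stages. All paths complete one run before any path starts the next. For an increasing run $r,\dots,r'$ with $r<r'$ we have
$$t_{1,r'}<t_{2,r'-1}<\dots<t_{1+r'-r,r},$$
and hence $t_{i,r'}<t_{j,r}$ for all $i<j$. This conclusion also holds if $r=r'$. So the paths perform the whole run one after another, in increasing order of their indices. A decreasing run is performed in the opposite order.

Choose any $n$ of these paths. Their values agree at the start of each run. Since $\Omega$ is multiaffine, a motion of a single coordinate contributes only through its net increment. Thus an increasing run of net increment $\lambda$ counts as a staircase of height $\lambda$, and a decreasing one as a staircase of height $-\lambda$ traversed backwards. By Lemma~\ref{stairs} their contributions are $\Omega(\delta_\lambda)$ and $\Omega(-\delta_{-\lambda})$. Sum over the runs.
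\end{proof}

\begin{lemma}\label{ramsey2}
For $C_0,\ep>0$ there is $N$ with the following property. If $x$ is a random path in $\CC^N$ with $\EE\len x_j\le C_0$ for all $j$, then there are a nonrandom block sequence $B$ and a random variable $\Lambda\ge0$ with $\EE\Lambda\le2C_0$ such that, with probability at least $1-\ep$, some divisor $\nu$ satisfies
$$\Vert\nu\Vert\le\Lambda\quad\text{and}\quad\Bigl\vert\int_{P_Bx}\Omega-\Omega(\nu)\Bigr\vert\le\ep.$$
\end{lemma}

\begin{proof}
It suffices to obtain the conclusion with $5\ep$ in place of $\ep$. Let $m$ be given by Lemma~\ref{ramsey1} for $L=2C_0/\ep$ and $\ep$.

\emph{Bounded case.} Suppose first that $\len x_j\le t$ always, and allow $N$ to depend on $t$. The random vectors $Y(I)=\int_{x_I}\Omega$, for increasing $n$-tuples $I$, are bounded in terms of $t$. Fix a large integer $b$. Color each $(n+1)$-element set of indices by recording, to within $1/b$, the squared $L^2$-distances between the vectors $Y(I)$ of its $n$-element subsets. By Ramsey's theorem there is a monochromatic set of $2mb$ indices. Divide it into blocks $B_1<\dots<B_{2m}$ of size $b$, and let $X_1,\dots,X_{2m}$ be the averages of the $x_j$ over these blocks.

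Fix all entries of $I$ but one. Let the remaining entry $j$ range over two blocks that lie in the appropriate gap between the fixed entries, and write $Y_j=Y(I)$. The numbers $\Vert Y_i-Y_j\Vert_2^2$, $i\ne j$, agree to within $1/b$. With $a_j=1/b$ on one block and $a_j=-1/b$ on the other, we have $\sum_{i\ne j}a_ia_j=-2/b$, and so
$$\Bigl\Vert\sum_ja_jY_j\Bigr\Vert_2^2=-\frac12\sum_{i\ne j}a_ia_j\Vert Y_i-Y_j\Vert_2^2=O_t(1/b).$$
As $\Omega$ is multiaffine, its integral over $(X_{r_1},\dots,X_{r_n})$ is the average of $Y(I)$ over $B_{r_1}\times\dots\times B_{r_n}$. Every increasing tuple $(r_1,\dots,r_n)$ can be turned into $(1,\dots,n)$ by changing its entries one at a time, from left to right. So the corresponding integrals differ by $O_t(b^{-1/2})$ in $L^2$. For a suitable $b=b(t)$, with probability at least $1-\ep$, all these integrals lie within $\ep$ of $\int_{P_Bx}\Omega$, where $B=(B_1,\dots,B_n)$.

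Put $\Lambda=\frac1m\sum_{r=1}^{2m}\len X_r$. Then $\EE\Lambda\le2C_0$, at least $m$ of the paths $X_r$ have length at most $\Lambda$, and $\Lambda\le L$ with probability at least $1-\ep$. Lemma~\ref{ramsey1} now gives the conclusion with $2\ep$ in place of $\ep$, and with blocks of size $b(t)$.

\emph{General case.} Put $L_j=\len x_j$ and take a small $\delta>0$. Define $t_0=1$ and $t_{i+1}=t_i+nb(t_i)C_0/\ep$. For each $j$ there is $i\le C_0/\delta$ with
$$\EE\bigl(L_j\one_{\{t_i<L_j\le t_{i+1}\}}\bigr)\le\delta.$$
If $N$ is large, the same $i$ works for as many indices as we wish, and we keep only these. Let $\tilde x_j=x_j$ if $L_j\le t_i$ and $\tilde x_j=0$ otherwise, and apply the bounded case to $\tilde x$. By Markov's inequality, each of the following fails with probability at most $\ep$:
$$\max_{j\in B_1\cup\dots\cup B_n}L_j\le t_{i+1},\qquad
\sum_{r=1}^n\frac1{\vert B_r\vert}\sum_{j\in B_r}L_j\le\frac{nC_0}\ep,$$
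$$\sum_{r=1}^n\frac1{\vert B_r\vert}\sum_{j\in B_r}L_j\one_{\{t_i<L_j\le t_{i+1}\}}\le\frac{n\delta}\ep.$$
When all three hold, $P_Bx$ and $P_B\tilde x$ have length at most $nC_0/\ep$ and uniform distance at most $n\delta/\ep$. If $\delta$ is small in terms of $C_0$ and $\ep$, the integrals of $\Omega$ over them differ by at most $\ep$.
\end{proof}

\begin{notation}\label{group}
Given $D$ and $d$, let $\Wc$ be the space of holomorphic $1$-forms on $\CC^d$, with polynomial coefficients of degree at most $D$, whose integrals over all translates of $\gamma_d$ vanish. The translations $\tau_v$ act unipotently on $\Wc$. Hence $\Wc^*\times\CC^d$, with the product
$$(\phi,v)(\phi',v')=(\phi+\phi'\circ\tau_v^*,\,v+v'),$$
is a metabelian unipotent algebraic group. A path $x$ defines the element $[x]=(\int_x,x(1))$, and concatenation of paths corresponds to the product. The segment from $0$ to $v$ gives $\exp X_v$, where $X_v$ is complex linear in $v$.
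\begin{itemize}
\item $\qg$ is the Lie algebra generated by all $X_v$. Its group $Q=\exp\qg$ consists of all elements $[x]$. We identify $Q$ with a Euclidean space by means of $\exp$, so that Lebesgue measure is a Haar measure. Elements of $\qg$ act as left-invariant vector fields.
\item Each $\omega\in\Wc$ defines a polynomial $[x]\mapsto\int_x\omega$ on $Q$.
\item We put $\kappa(q)=\inf\{\len x\mid[x]=q\}$. This function is subadditive, and it is continuous by the Chow-Rashevskii theorem. Every polynomial on $Q$ is bounded by a multiple of a power of $1+\kappa$, since this holds for the integrals above and for the endpoint.
\item By the definition of $\Wc$, the curve $\gamma(t)=[\gamma_d\vert_{[0,t]}]$ is a loop in $Q$. On it, $\kappa\le2d$.\qed
\end{itemize}
\end{notation}

The separation argument in the next proof is a finite form of the standard duality between plurisubharmonic functions and Jensen measures.

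\begin{lemma}\label{hull}
For every $R\ge8$ there are $D\ge3$, $d\ge4$, and a continuous plurisubharmonic function $\psi\le\kappa$ on $Q$ with the following properties. It tends to $+\infty$ at infinity, it is $O(\log(2+\vert q\vert))$, and the class of $\gamma$ in $H_1(\{\psi<Rd\},\CC)$ is nonzero.
\end{lemma}

\begin{proof}
\emph{Step 1: constants.} Put $C_0=2(R+1)$ and $C=4C_0$. Apply Lemma~\ref{tests} with the constant $2C+4$. This fixes $D$, $n$, $\Theta$ and finitely many tests, which are the only tests used below.

Call a random path $X$ in $\CC^n$ \emph{$\ep$-regular} if $\EE\len X\le nC$ and there is a random variable $\Lambda\ge0$ with $\EE\Lambda\le C$ such that, with probability at least $1-\ep$, the vector $\int_X\Omega$ lies within $\ep$ of some $\Omega(\nu)$ with $\Vert\nu\Vert\le\Lambda$. For paths with $\int_X\Omega=(a,y)$ and $\int_{X'}\Omega=(a',y')$, and a test $\Psi$, write $\Psi(X,X')=\Psi(y,y',a-a')$. We claim that, if $\ep$ is small enough,
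\begin{equation}\label{meantest}
\EE\Psi(X,X')\le2C+3
\end{equation}
for any two $\ep$-regular paths on the same probability space.

Given $M$, consider the event that both approximations hold and $\Lambda+\Lambda'\le M$. If $\ep$ is small in terms of $M$, uniform continuity gives $\Psi(X,X')\le2+\Lambda+\Lambda'$ on this event. Its complement has probability at most $2\ep+2C/M$. Since the tests grow logarithmically, $\Psi(X,X')^2\le c(1+\len X+\len X')$ for a fixed $c$. By the Cauchy-Schwarz inequality, the complement contributes at most $1$ to the mean if $M$ is large and $\ep$ is small. This proves the claim.

Fix such an $\ep$. Take $N>n$ as in Lemma~\ref{ramsey2} for $C_0$ and $\ep/2$, and put $d=2N$ and $T=Rd$.

\emph{Step 2: functions on $Q$.} Let $\sigma_0$ be the form $(x_1-x_3)\,\de(x_2-x_4)$ on $\CC^d$. Each $P_B$ maps translates of $\gamma_d$ to translates of $\gamma_n$, up to parametrization. By Lemma~\ref{stairs}, the forms $P_B^*\eta_k$ and $P_B^*\sigma-\sigma_0$ belong to $\Wc$. They define polynomial maps $y_B\colon Q\to\CC^{D-2}$ and $a_B\colon Q\to\CC$. Put
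$$\Phi_B=\ee^{2\pi\ie a_B}\Theta(y_B).$$
Let $\Psi_1,\dots,\Psi_l$ be the finitely many functions $\Psi(y_B,y_{B'},a_B-a_{B'})$ on $Q$, where $\Psi$ runs over our tests and $B,B'$ over all block sequences. The value of such a function at $[x]$ is $\Psi(P_Bx,P_{B'}x)$.

Let $\Cc$ be the set of functions $\psi\le\kappa$ of the form
$$\psi=c+c_0\log(1+\vert q\vert^2)+\sum_{i=1}^lc_i\Psi_i,\qquad c\in\RR,\quad c_0,\dots,c_l\ge0.$$
They are continuous and plurisubharmonic, and they grow at most logarithmically. The set $\Cc$ contains $\psi_0=c+\log(1+\vert q\vert^2)$ for some $c$. Hence
$$K=\{q\in Q\mid\psi(q)\le T\text{ for all }\psi\in\Cc\}$$
is compact. It contains $\gamma$.

\emph{Step 3: representing paths.} Say that a random path $x$ in $\CC^d$ \emph{represents} $q\in K$ if
$$\EE\len x\le T+1\quad\text{and}\quad\Psi_i(q)\le1+\EE\Psi_i([x])\quad(1\le i\le l).$$
Every $q\in K$ is represented. To see this, consider the convex set of all $(s,r_1,\dots,r_l)\in\RR^{1+l}$ such that $s\ge\EE\len x$ and $r_i\le\EE\Psi_i([x])$ for some random path $x$. Suppose that $(T,\Psi_1(q),\dots,\Psi_l(q))$ is outside its closure. Separation gives $b,c_1,\dots,c_l\ge0$ and $c\in\RR$ such that, for all paths $x$,
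$$b\len x-\sum_ic_i\Psi_i([x])\ge c>bT-\sum_ic_i\Psi_i(q).$$
Increasing $b$ slightly, we may assume $b>0$. Then $(c+\sum c_i\Psi_i)/b$ belongs to $\Cc$ and exceeds $T$ at $q$, a contradiction.

Call $B$ \emph{good} for $x$ if $P_Bx$ is $\ep$-regular. If $x$ and $x'$ represent points of $K$, then some $B$ is good for both. Indeed, let $x''$ be $x$ or $x'$ with probability $1/2$ each. At least $d/2=N$ of its coordinates have mean length at most $C_0$, and we apply Lemma~\ref{ramsey2} to these. Conditioning on either alternative at most doubles the means and the probability of failure, so the resulting $B$ is good for $x$ and for $x'$.

\emph{Step 4: a map to $\CC\setminus\{0\}$.} If $x$ represents $q$ and $B,B'$ are good for $x$, then \eqref{meantest} and Lemma~\ref{tests} give
\begin{equation}\label{coherent}
\Phi_B(q)\ne0,\qquad\vert\arg(\Phi_B(q)/\Phi_{B'}(q))\vert<\pi/8.
\end{equation}
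Let $V(q)$ be the nonempty set of all values $\Phi_B(q)$, where $B$ is good for some path representing $q$. There are only finitely many block sequences. So each $q\in K$ has an open neighborhood $U_q$ in $Q$ on which $\Phi_B\ne0$ and $\vert\arg(\Phi_B/\Phi_B(q))\vert<\pi/8$ for all $B$ with $\Phi_B(q)\ne0$.

Let $q'\in U_q\cap K$, $v\in V(q)$ and $v'\in V(q')$. Choose $B$ good for both of the representing paths that give $v$ and $v'$. Comparing $v$, $\Phi_B(q)$, $\Phi_B(q')$ and $v'$ in turn, we get $\vert\arg(v/v')\vert<3\pi/8$ from \eqref{coherent}.

Cover $K$ by finitely many sets $U_{q_i}$, choose $v_i\in V(q_i)$, and take continuous functions $\chi_i\ge0$ supported in $U_{q_i}$ with sum $1$ on $K$. The function $F=\sum\chi_iv_i$ satisfies
\begin{equation}\label{halfplane}
\operatorname{Re}(F(q)/v)>0\quad\text{for all }q\in K,\ v\in V(q).
\end{equation}
In particular $U=\{F\ne0\}$ is an open neighborhood of $K$.

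\emph{Step 5: the winding number.} The point $\gamma(t)$ is represented by the nonrandom path $x=\gamma_d\vert_{[0,t]}$. As $d>2n$, there are $n$ coordinates such that either none has begun its step of the staircase or all have finished it. Take them as the blocks of $B$. By Lemma~\ref{stairs}, $\int_{P_Bx}\Omega$ is $0$ or $\Omega(\delta_1)=(1,0,\dots,0)$. So $B$ is good for $x$, and
$$\Theta(0)\exp\Bigl(-2\pi\ie\int_{\gamma_d\vert_{[0,t]}}\sigma_0\Bigr)=\Phi_B(\gamma(t))\in V(\gamma(t)).$$
The integral varies continuously from $0$ to $1$. By \eqref{halfplane}, the loop $F\circ\gamma$ has winding number $-1$.

By compactness there are finitely many members of $\Cc$, including $\psi_0$, whose maximum $\psi$ satisfies $\{\psi\le T\}\subseteq U$. This $\psi$ has all the required properties.
\end{proof}

\begin{lemma}\label{pieces}
For every $R\ge8$ there is $d$ such that, for all sufficiently large integers $k$, there is a finite-dimensional normed nilpotent Lie algebra $\hg$ with the following properties:
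\begin{enumerate}
\item $\Vert[a,b]\Vert\le3\Vert a\Vert\Vert b\Vert$ for all $a,b\in\hg$.
\item There are ideals $\hg\supseteq\hg_1\supseteq\hg_2$, which are ranges of projections of norm at most $2$, such that $\hg/\hg_1$, $\hg_1/\hg_2$ and $\hg_2$ are abelian.
\item Some $z\in\hg_2$ is central in $\hg$ and satisfies $\Vert z\Vert=\ee^{kRd/2}$ and $\ell_H(\exp z)\le6kd$, where $H$ is the simply connected group of $\hg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $d$, $Q$ and $\psi$ from Lemma~\ref{hull}, and put $T=Rd$. Fix a norm on $\qg$ with $\vert[X,Y]\vert_0\le\vert X\vert_0\vert Y\vert_0$. In Steps 1 and 2, the vectors $X,Y$ range over its unit ball, and $c$ denotes constants independent of $k$.

\emph{Step 1: a polynomial $1$-form.} The open set $\{\psi<T\}$ is pseudoconvex, so its complex cohomology is represented by closed holomorphic forms \cite[Th.~2.7.10 and Cor.~4.2.6]{Ho90}. Choose a closed holomorphic $1$-form $\alpha_0$ on it with $\int_\gamma\alpha_0=1$. Let $\chi$ be a smooth function with compact support in this set, equal to $1$ on $\{\psi\le T-1\}$.

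We use H\"ormander's theorem \cite[Th.~4.4.2]{Ho90}: if $\varphi$ is plurisubharmonic on a complex Euclidean space and $g$ is a $\bar\partial$-closed $(0,1)$-form with $\int\vert g\vert^2\ee^{-\varphi}<\infty$, then $\bar\partial w=g$ has a solution with
$$\int\vert w\vert^2\ee^{-\varphi}(1+\vert q\vert^2)^{-2}\le\int\vert g\vert^2\ee^{-\varphi}.$$
Apply it with $\varphi=2k\psi$ and $g=\alpha_0(X)\bar\partial\chi$, for $X$ in a basis of $\qg$. On the support of $g$ we have $\psi\ge T-1$. Since $\psi\le\kappa$ and $1+\vert q\vert^2\le c\ee^{\kappa(q)}$, we obtain a $(1,0)$-form $w$ such that $\alpha=\chi\alpha_0-w$ is holomorphic on $Q$ and
\begin{equation}\label{L2}
\int_Q\vert w(X)\vert^2\ee^{-2(k+1)\kappa}\le c\,\ee^{-2k(T-1)}.
\end{equation}
As $\psi$ grows logarithmically, H\"ormander's estimate also shows that each entire function $\alpha(X)$ is square integrable against a negative power of $1+\vert q\vert$. Hence $\alpha(X)$ is a polynomial.

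\emph{Step 2: pointwise estimates.} Put
$$E(q)=\ee^{(k+1)\kappa(q)-k(T-3)},$$
and let $V$ be a ball about the identity on which $\kappa\le1$. By \eqref{L2}, the $L^2$-norm of $w(X)$ on $qV$ is at most $cE(q)$. Left translations preserve the measure and the vector fields of $\qg$, so Cauchy's estimates on $V$ give
$$\vert\alpha(X)(q)\vert+\vert Y\alpha(X)(q)\vert\le c(1+E(q)).$$
If $\kappa(q)\le T-3$, then $\chi=1$ and $w$ is holomorphic on $qV$, so that
$$\vert w(X)(q)\vert+\vert Yw(X)(q)\vert\le cE(q).$$
Let $\beta=\de\alpha$, that is, $\beta(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y])$. Where $\kappa\le T-3$ we have $\beta=-\de w$, and elsewhere $E\ge1$. Therefore
\begin{equation}\label{beta}
\vert\beta(X,Y)\vert\le cE\quad\text{on }Q.
\end{equation}

Now put $f(q)=\int_{q\gamma}\alpha$. If $\kappa(q)\le T-3-2d$, then $q\gamma$ is freely homotopic to $\gamma$ inside $\{\kappa<T\}$, by moving $q$ along an almost shortest path. In that case $f(q)-1=-\int_{q\gamma}w$. For the remaining $q$ we have $\ee^{2dk}E(q)\ge1$. The estimates above thus give
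\begin{equation}\label{flux}
\vert f-1\vert\le c\,\ee^{2dk}E\quad\text{on }Q.
\end{equation}

\emph{Step 3: norms.} Give the polynomials on $Q$ the norm
$$\Vert\phi\Vert=\ee^{kT/2}\sup_Q\vert\phi\vert\ee^{-(k+1)\kappa}.$$
Then $\Vert\one\Vert=\ee^{kT/2}$. Since $T-3-2d>T/2$, the estimates \eqref{beta} and \eqref{flux} show that for large $k$
\begin{equation}\label{small}
\Vert\beta(X,Y)\Vert\le\vert X\vert_0\vert Y\vert_0\quad(X,Y\in\qg),\qquad\Vert f-\one\Vert\le1.
\end{equation}

Cauchy's estimate for $t\mapsto\phi(q\exp tX_v)$, with radius $1/((k+1)\Vert v\Vert_1)$, bounds the operator norm of $X_v$ on polynomials by $\ee(k+1)\Vert v\Vert_1$. So every $X\in\qg$ has a finite operator norm $\Vert X\Vert_{\rm op}$. Put $\vert X\vert=\max(\vert X\vert_0,\Vert X\Vert_{\rm op})$. Then $\vert[X,Y]\vert\le2\vert X\vert\vert Y\vert$.

Let $X\mapsto v(X)\in\CC^d$ be the differential of the endpoint homomorphism $[x]\mapsto x(1)$. If $\xi$ is a functional of norm $1$ on $(\CC^d,\Vert\cdot\Vert_1)$, the polynomial $[x]\mapsto\xi(x(1))$ is bounded by $\kappa$, so its norm is at most $\Vert\one\Vert/(\ee(k+1))$. The field $X$ maps it to the constant $\xi(v(X))$. Consequently, for large $k$,
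\begin{equation}\label{horizontal}
\vert X\vert\ge\ee(k+1)\Vert v(X)\Vert_1,\qquad\vert X_v\vert=\ee(k+1)\Vert v\Vert_1.
\end{equation}

\emph{Step 4: the algebra.} Let $\Fc$ be the span of the right translates of $\one$ and of all $\alpha(X)$. As $Q$ is unipotent, $\Fc$ is finite-dimensional and $\qg$ acts nilpotently on it. Thus $\hg=\Fc\rtimes\qg$, with $\Fc$ abelian, is nilpotent. Write $\nabla_X=\alpha(X)+X\in\hg$ and define
$$\Vert\nabla_X+\phi\Vert=\vert X\vert+\Vert\phi\Vert\qquad(X\in\qg,\ \phi\in\Fc).$$
Assertion (1) follows from \eqref{small} and
$$[\nabla_X+\phi,\nabla_Y+\phi']=\nabla_{[X,Y]}+\beta(X,Y)+X\phi'-Y\phi.$$

For (2), take $\hg_2=\Fc$ and $\hg_1=\{\nabla_X+\phi\mid v(X)=0\}$. The three factors are abelian. The map $\nabla_X+\phi\mapsto\phi$ is a contractive projection onto $\hg_2$. By \eqref{horizontal}, the map $\nabla_X+\phi\mapsto\nabla_{X_{v(X)}}$ is a contractive projection with kernel $\hg_1$.

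For (3), take $z=\one$. The group $H=\Fc\rtimes Q$ has the product $(\phi,q)(\phi',q')=(\phi+\phi'(\cdot\,q),qq')$, and
$$\exp\nabla_X=\Bigl(\int_0^1\alpha(X)(\cdot\,\exp tX)\,\de t,\ \exp X\Bigr).$$
Let $v_1,\dots,v_{d+1}$ be the edge vectors of $\gamma_d$. Since $\gamma$ is closed, the product of the elements $\exp\nabla_{X_{v_i}}$ is $\exp f$. Hence
$$\exp z=\exp\nabla_{X_{v_1}}\cdots\exp\nabla_{X_{v_{d+1}}}\exp(\one-f).$$
By \eqref{small} and \eqref{horizontal}, $\ell_H(\exp z)\le2d\,\ee(k+1)+1\le6kd$ for large $k$.
\end{proof}

\begin{theorem}\label{threestep}
There is a separable, reflexive, quasinilpotent Banach-Lie algebra $\gg$ with the following properties:
\begin{enumerate}
\item It has closed complemented ideals $\gg\supseteq\gg_1\supseteq\gg_2$ such that $\gg/\gg_1$, $\gg_1/\gg_2$ and $\gg_2$ are abelian.
\item It has a central element $z\ne0$ such that, in its simply connected group $G$,
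$$\ell_G(\exp tz)=o(\log\vert t\vert)\quad\text{as }t\to\infty\text{ in }\CC.$$
\item Every representation of $\gg$ annihilates $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $R$ and let $t$ be a Gaussian integer of sufficiently large modulus. Lemma~\ref{pieces} with $k=\lceil6\log\vert t\vert/(Rd)\rceil$ gives an algebra $\hg^t$ with a central element $z_t$ such that $\Vert z_t\Vert\ge\vert t\vert^3$ and $\ell_{H^t}(\exp z_t)\le37R^{-1}\log\vert t\vert$. Let $R$ tend to infinity slowly enough with $\vert t\vert$. We obtain such algebras for all $t$ in a cofinite subset $S$ of $\ZZ[\ie]\setminus\{0\}$, with
$$\Vert z_t\Vert\ge\vert t\vert^3,\qquad\ell_{H^t}(\exp z_t)=o(\log\vert t\vert).$$

Let $\tilde\gg$ be the $\ell^2$-sum of $\CC z$ and all $\hg^t$, $t\in S$. By Lemma~\ref{pieces}(1) it is a Banach-Lie algebra, and it is separable and reflexive. Let $\gg$ be its quotient by the closed span of the central elements $z_t-tz$.

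Choose functionals $\xi_t$ on $\hg^t$ with $\xi_t(z_t)=t$ and $\Vert\xi_t\Vert\le\vert t\vert^{-2}$. Since $\sum_{t\in S}\vert t\vert^{-4}<\infty$, they extend to a bounded functional on $\tilde\gg$ with value $1$ at $z$. It vanishes on every $z_t-tz$, so $z\ne0$ in $\gg$.

The images of the finitely supported elements are dense in $\gg$, and their adjoint operators are nilpotent and of finite rank. As in Theorem~\ref{metabelian}, it follows that $\gg$ is quasinilpotent.

For $i=1,2$, the $\ell^2$-sum of $\CC z$ and the ideals $\hg^t_i$ is complemented in $\tilde\gg$ by Lemma~\ref{pieces}(2). It contains the kernel of the quotient map, so its image $\gg_i$ is closed and complemented in $\gg$. This proves (1).

The homomorphisms $\hg^t\to\gg$ are contractive and send $z_t$ to $tz$. This gives (2) for $t\in S$, and hence in general, since every complex number is within a bounded distance of $S$.

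Finally, let $\rho$ be a representation of $\gg$. By (2) and \eqref{growth}, the entire function $t\mapsto\ee^{t\rho(z)}$ is $o(\vert t\vert)$. It is therefore constant, and $\rho(z)=0$.
\end{proof}

\begin{remark}
Every closed subspace of a Hilbert space is complemented. So Theorem~\ref{positive} applies to every nilpotent-by-nilpotent Banach-Lie algebra whose underlying space is a Hilbert space. The proof of Theorem~\ref{threestep} depends on the $\ell^1$-norm on $\CC^d$, and it leaves open whether every solvable Banach-Lie algebra on a Hilbert space is linear.\qed
\end{remark}

\end{document}
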